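\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{introthm1}{Theorem~\ref{thm:main}}
\newtheorem*{introthm2}{Theorem~\ref{thm:fixeddim}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Li{\operatorname{Li}}
\def\lcm{\operatorname{lcm}}
\def\bw{\mathbf{w}}
\def\bu{\mathbf{u}}
\def\bg{\boldsymbol{\gamma}}
\def\eps{\varepsilon}

\begin{document}

\title[The number of Fano varieties with torus action]
{The number of Fano varieties \\ with a torus action of complexity one}
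\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of the number $\delta(d,\mu)$ of deformation types of $d$-dimensional Fano varieties with a complexity one torus action, divisor class group $\ZZ$ and Picard index $\mu$. The main result is an asymptotic formula for $\log\delta(d,\mu)$, valid for $d+\mu\to\infty$ with no relation between $d$ and $\mu$. For fixed $\mu$, it replaces the known bound $d^{Ad}$ with the true order $\exp((\pi^2/6+o(1))\sigma(\mu)d/\log d)$, where $\sigma$ is the sum of divisors. For fixed $d$, it replaces a superexponential bound with the true order $\mu^{d-1+o(1)}$, and here we also find the second order term. Moreover, we obtain the optimal exponents when torsion is allowed in the class group, and when deformations need not respect the torus action.
\end{abstract}

\maketitle

\section*{Introduction}

All varieties are defined over an algebraically closed field $\KK$ of characteristic zero. A Fano variety is a normal projective variety with ample anticanonical divisor; nothing else is assumed about its singularities. We study Fano varieties $X$ of dimension $d\ge2$ with an effective action of a torus of dimension $d-1$.

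Hausen, Herppich and S\"u{\ss}~\cite{HHS} showed that for $\Cl(X)\cong\ZZ$ the Cox ring of $X$ is defined by trinomial relations. It depends on discrete data, namely exponents and degrees, and on the coefficients of the trinomials. Varying the coefficients gives a flat family. As in the lists of~\cite{HHS}, each such family counts as one \emph{deformation type}. Let $\delta(d,\mu)$ be the number of deformation types with $\Cl(X)\cong\ZZ$ and Picard index $[\Cl(X):\Pic(X)]=\mu$. The finiteness theorem of~\cite[Thm.~2.1, Cor.~2.2]{HHS} gives
$$
\delta(d,\mu)\ \le\ (6d\mu)^{2\xi(3d\mu)+d-2}\,\mu^{\xi(\mu)^2+2\xi((d+2)\mu)+2d+2},
$$
where $\xi$ is the prime counting function. This amounts to $\mu^{A\mu^2/\log^2\mu}$ for fixed $d$ and to $d^{Ad}$ for fixed $\mu$. Herppich~\cite{He} considered the larger number $\Delta(d,\mu)$ obtained by admitting all rational $X$ with $\Cl(X)$ of rank one, and proved the respective bounds $\mu^{(1+\eps)\mu^2}$ and $d^{Ad}$. Springer~\cite{Sp} enumerated the log terminal surfaces in this class up to Picard index $10\,000$. We are not aware of better general bounds.

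Our aim is to find the actual growth. Write $\tau(\mu)$ for the number and $\sigma(\mu)$ for the sum of the divisors of $\mu$, and let $\Li_2(x)=\sum_{k\ge1}x^k/k^2$. For $\lambda>0$, denote by $\Phi(\lambda)$ the unique positive solution $y$ of
$$
y\ =\ \lambda\,\Li_2(e^{-y}).
$$
Then $\Phi(\lambda)\sim\pi^2\lambda/6$ holds for $\lambda\to0$ and $\Phi(\lambda)\sim\log\lambda$ for $\lambda\to\infty$. Our main result covers the whole range of both invariants.

\begin{introthm1}
For $d\ge2$, $\mu\ge1$ and $d+\mu\to\infty$, one has
$$
\log\delta(d,\mu)\ \sim\ (d-1)\,\Phi\!\left(\frac{\sigma(\mu)}{\log d}\right).
$$
\end{introthm1}

In particular, $\log\delta(d,\mu)\sim\frac{\pi^2}{6}\sigma(\mu)\,d/\log d$ holds for fixed $\mu$. For fixed $d$, the growth is polynomial, and we can be more precise. Let $C$ be Euler's constant.

\begin{introthm2}
One has $\delta(2,\mu)\asymp\mu$. For fixed $d\ge3$ and $\mu\to\infty$, one has
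$$
\delta(d,\mu)\ =\ \mu^{d-1}\exp\left(\bigl(\sqrt{8e^{-C}}+o(1)\bigr)\sqrt{\frac{\log\mu}{\log\log\mu}}\right).
$$
\end{introthm2}

Theorem~\ref{thm:explicit} adds the explicit bound $\Delta(d,\mu)\le(60\mu\tau(\mu)^2)^{d+1}$. Torsion in the class group does not change the logarithmic asymptotics for fixed $\mu$. For fixed $d$ it does: $\log\Delta(d,\mu)/\log\mu$ has lower limit $d-1$ and upper limit $d$, see Theorem~\ref{thm:torsion}. In the full range, we determine $\log\Delta(d,\mu)$ only up to a bounded factor.

The varieties giving the lower bounds in the two theorems above remain distinct under arbitrary polarized equivariant deformations, see Section~\ref{sec:series}. If one forgets the torus action, then many types merge. Theorem~\ref{thm:flat} shows that the number of classes becomes $\mu^{1+o(1)}$ for fixed $d$ and $d^{\tau(\mu)+o(1)}$ for fixed $\mu$.

The description of the Cox rings is taken from~\cite{HHS,HaHe,HaSu}, and the estimate for the degree of the relations is essentially that of~\cite{HHS,He}. The main new step is to read the Fano condition as a bound on the total size of a multiset of coloured partitions. We count these multisets from above by Rankin's trick. From below we use random partitions with independent multiplicities, a device going back to Fristedt~\cite{Fr}.

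The symbols $\ll$ and $\asymp$ refer to inequalities up to constant factors. We freely use the standard estimates $\tau(n)=n^{o(1)}$, $n\le\sigma(n)\le n^{1+o(1)}$ and $\sum_{n\le x}\tau(n)^k\ll_k x(\log 2x)^{2^k-1}$, as well as those of Chebyshev and Mertens.

\section{Cox rings and their discrete data}

We recall the varieties in question and extract the numerical conditions needed for counting them.

\begin{construction}\label{con:X}
Take integers $r\ge2$, $m\ge0$ and positive integers $n_i$, $l_{ij}$, where $0\le i\le r$ and $1\le j\le n_i$, such that $n_il_{i1}>1$ holds for all $i$. Let $A=(a_0,\ldots,a_r)$ consist of pairwise linearly independent vectors in $\KK^2$. Set
$$
f_i:=\prod_jT_{ij}^{l_{ij}},\qquad
g_i:=\det\begin{pmatrix}a_i&a_{i+1}&a_{i+2}\\ f_i&f_{i+1}&f_{i+2}\end{pmatrix},
$$
$$
R\ :=\ \KK[T_{ij},S_1,\ldots,S_m]\,/\,\langle g_0,\ldots,g_{r-2}\rangle.
$$
Let $K_0$ be the abelian group with generators $\bw_{ij},\bu_k,\bg$ and relations $\sum_jl_{ij}\bw_{ij}=\bg$ for all $i$. Then $R$ is $K_0$-graded by $\deg T_{ij}=\bw_{ij}$ and $\deg S_k=\bu_k$.

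Choose an epimorphism $K_0\to K$ with torsion free kernel $M$ onto a group $K$ of rank one. Denote the images of the generators by $w_{ij},u_k,\gamma$, and the projection $K\to K/K^{\rm tors}\cong\ZZ$ by $w\mapsto w^0$. We require that the \emph{weights} $w_{ij}^0,u_k^0$ are positive, and that the $w_{ij},u_k$ still generate $K$ when any one of them is omitted. Set
$$
X\ :=\ (\Spec R\setminus\{0\})\,/\,\Spec\KK[K].
$$
\end{construction}

The following is known; see~\cite[Thm.~1.9, Props.~1.11 and~2.5]{HHS} for $K=\ZZ$, and~\cite{HaHe}, \cite[Secs.~3.3, 3.4 and~4.4]{ADHL}, \cite[Sec.~2]{He} in general.

\begin{theorem}\label{thm:known}
The variety $X$ is normal, rational, projective and non-toric of dimension $d=n_0+\ldots+n_r+m-r$. It has class group $K$ and Cox ring $R$, and the $(d-1)$-dimensional torus $\Spec\KK[M]$ acts effectively on it. Every non-toric normal rational projective variety with a complexity one torus action and class group of rank one arises this way. Moreover:
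\begin{enumerate}
\item $\Pic(X)$ is the intersection, over all points $z\ne0$ of $\Spec R$, of the subgroups of $K$ generated by the degrees of the variables not vanishing at $z$.
\item $X$ is Fano if and only if $(r-1)\gamma^0<\sum w_{ij}^0+\sum u_k^0$ holds.
\end{enumerate}
\end{theorem}

For $K=\ZZ$, torsion freeness of $M$ means that the numbers $\gcd(l_{i1},\ldots,l_{in_i})$ are pairwise coprime.

\begin{definition}
The \emph{(deformation) type} of $X$ consists of all data of Construction~\ref{con:X} except $A$, up to renumbering and isomorphy of $K$. Each toric variety counts as a type of its own.
\end{definition}

The type of a non-toric Fano variety depends only on its isomorphy class. Indeed, by~\cite[Thm.~1.3]{HaSu} the data are read off from the invariant prime divisors, their classes and their generic isotropy groups, and any two maximal tori of the automorphism group are conjugate.

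The $i$-th \emph{block} is the multiset of pairs $(w_{ij},l_{ij})$, where $1\le j\le n_i$. It is \emph{long} if $n_i\ge2$, and \emph{short} otherwise. A short block is written as $(w_i,l_i)$; note $l_i\ge2$. Throughout, $s$ is the number of long blocks. The \emph{vertex variables} are the $S_k$ and the variables of the long blocks. We have
\begin{equation}\label{eq:dim}
\sum_i(n_i-1)+m\ =\ d-1.
\end{equation}
Thus $s\le d-1$ holds, and there are $d-1+s$ vertex variables.

\begin{lemma}\label{lem:data}
Let $X$ be as in Construction~\ref{con:X}, with Picard index $\mu$, and set $t:=|K^{\rm tors}|$.
\begin{enumerate}
\item The product of the exponents of the short blocks divides $t\gamma^0$.
\item Let $K_1$ be the intersection of the groups $\ZZ w$, where $w$ runs through the degrees of the vertex variables. Then
$$
\Pic(X)\ =\ \begin{cases}K_1,&s\ge2,\\ K_1\cap\langle w_i;\ n_i=1\rangle,&s=1,\\ K_1\cap\ZZ\gamma,&s=0.\end{cases}
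$$
In particular, $\Pic(X)=\ZZ h$ holds with $a:=h^0>0$, we have $\mu=at$, and the weights of the vertex variables divide $a$.
\item If $X$ is Fano, then $\max(s,1)\,\gamma^0\le6da$ holds. If in addition $K=\ZZ$ and $s\ge1$, then $\gamma\le6d\bar w$ holds, where $\bar w$ is the largest weight of a vertex variable.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup of $K_0$ generated by $\bg$ and the $\bw_i$ of the short blocks has rank one, and $\gamma^0\ne0$. So it meets $M$ in a finite, hence trivial, group. Its quotient by $\ZZ\bg$ is $\prod\ZZ/l_i\ZZ$. Thus this product embeds into $K/\ZZ\gamma$, a group of order $t\gamma^0$. This gives~(i).

The coordinate axis of every vertex variable lies in $\Spec R$. Consider a point $z\ne0$ at which all vertex variables vanish. Then some $f_i(z)$ is nonzero. The relations say that $(f_i(z))_i$ lies in the row space of $A$. Hence at most one $f_i(z)$ vanishes, and the row space contains a nonzero vector with any prescribed vanishing entry. So there is no such $z$ for $s\ge2$. For $s=1$, these points contribute the group generated by the short $w_i$. For $s=0$, they contribute $\bigcap_i\langle w_j;\ j\ne i\rangle$, which is $\ZZ\gamma$ by the embedding just found. This proves~(ii).

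For~(iii), set $\chi:=s-2+\sum_{n_i=1}(1-1/l_i)$. The Fano condition gives
$$
\chi\gamma^0\ <\ (d-1+s)\bar w.
$$
We have $\chi\ge s-2$ for $s\ge3$, and $\chi\ge1/2$ for $s=2$. For $s=1$, we have $\chi\ge1/6$ unless the short exponents are exactly $2,2$. In all these cases, $s\gamma^0\le6d\bar w\le6da$ follows. The exceptional case does not occur for $K=\ZZ$, and in general~(ii) yields $\gamma^0\mid2a$ there. For $s=0$, it yields $\gamma^0\mid a$.
\end{proof}

A toric $X$ with class group of rank one is a fake weighted projective space. Here we take $K_0=\ZZ^{d+1}$ and regard all $d+1$ variables as vertex variables. Then $\Pic(X)=K_1$, and the last statement of~(ii) remains true.

\section{Upper bounds for Fano varieties}

We prove two bounds. The first one is efficient when the Picard index is large.

\begin{theorem}\label{thm:explicit}
For all $d\ge2$ and $\mu\ge1$, one has
$$
\delta(d,\mu)\ \le\ \Delta(d,\mu)\ \le\ \bigl(60\,\mu\,\tau(\mu)^2\bigr)^{d+1}.
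$$
For fixed $d$, one has $\Delta(d,\mu)\le\mu^{d+o(1)}$, and there are at most $\mu^{d-m+o(1)}$ non-toric Fano types with $K=\ZZ$, Picard index $\mu$ and given $m$.
\end{theorem}

Let $G(x)$ count the pairs formed by a positive integer $N\le x$ and a multiset of integers $\ge2$ whose product divides $N$. Giving each pair the weight $(x/N)^\alpha$ with $\alpha>1$, we find $G(x)\le x^\alpha\zeta(\alpha)\prod_{l\ge2}(1-l^{-\alpha})^{-1}$. In particular,
\begin{equation}\label{eq:G}
G(x)\le4x^2,\qquad G(x)\ll_\eps x^{1+\eps}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
First consider non-toric types. There are at most $\tau(\mu)$ choices for $(a,t)$ and $d$ choices for $s$. By Lemma~\ref{lem:data}, there are at most $G(6d\mu)$ choices for $t\gamma^0$ together with the short exponents.

List the numbers $x_{ij}:=l_{ij}w_{ij}^0$ of the long blocks, block after block. Their sum is $s\gamma^0\le6da$. By~\eqref{eq:dim}, exactly $d-1-m$ of the partial sums are not multiples of $\gamma^0$, and these determine $m$, the $n_i$ and the $x_{ij}$. The number of subsets of $\{1,\ldots,6da\}$ with at most $d-1$ elements is at most
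$$
\left(\frac{6eda}{d-1}\right)^{d-1}\ \le\ 3\,(17a)^{d-1}.
$$
There are at most $\tau(\mu)^{2d-2}$ choices for the weights of the vertex variables. Now all exponents and weights are fixed, and hence so is $K_0\to\ZZ$.

It remains to choose $M$, a torsion free subgroup of index $t$ in $\ker(K_0\to\ZZ)\cong\ZZ^{d-1}\oplus K_0^{\rm tors}$. Set $t_0:=|K_0^{\rm tors}|$. Then $M$ is the graph of a homomorphism from a sublattice of index $t/t_0$ in $\ZZ^{d-1}$ to $K_0^{\rm tors}$. A lattice of rank $k$ has at most $N^k$ sublattices of index $N$: this is clear for prime $N$ and follows by induction in general. So there are at most $(t/t_0)^{d-1}t_0^{d-1}=t^{d-1}$ choices for $M$.

In the same way, there are at most $\tau(\mu)^{d+2}\mu^d$ toric types. Altogether,
$$
\Delta(d,\mu)\ \le\ 3d\,\tau(\mu)^{2d-1}(17\mu)^{d-1}G(6d\mu)+\tau(\mu)^{d+2}\mu^d.
$$
The first two claims follow from~\eqref{eq:G} and $432d^3\,17^{d-1}+1\le60^{d+1}$. For the last one, use $t=1$ and count only subsets with exactly $d-1-m$ elements.
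\end{proof}

We turn to small Picard index. Call a sequence of pairs $(d,\mu)$ \emph{slow} if $d\to\infty$ and $\log\mu\le\sqrt{\log d}$ hold; then $\sigma(\mu)=d^{o(1)}$. For $y>0$, set
$$
\varphi(y):=-\log(1-e^{-y}),\qquad
\psi(y):=\frac1y\int_y^\infty\varphi(x)\,dx=\frac{\Li_2(e^{-y})}{y}.
$$
Since $\varphi$ decreases, we have for every $k>0$
\begin{equation}\label{eq:integral}
k\psi(y)\ \le\ \sum_{j\ge0}\varphi\Bigl(y+\frac{jy}{k}\Bigr)\ \le\ k\psi(y)+\varphi(y).
\end{equation}

\begin{proposition}\label{prop:upper}
Fix $\eps>0$. Along a slow sequence, let $y=y(d,\mu)$ satisfy $1/\log d\ll y\ll\sqrt{\log d}$.
\begin{enumerate}
\item If $\sigma(\mu)\psi(y)+\tau(\mu)\varphi(y)\le(1-\eps)\log d$, then $\log\delta(d,\mu)\le(1+o(1))yd$.
\item If $\sigma(\mu)(\psi(y)+\varphi(y))\le(1-\eps)\log d$, then $\log\Delta(d,\mu)\le(1+o(1))yd$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to isomorphy, there are at most $\mu^3$ pairs $(K,h)$; fix one. The degrees of the vertex variables lie in $W:=\{w\in K;\ h\in\ZZ_{>0}w\}$. At most $t$ elements of $W$ have a given weight. Hence
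$$
|W|\le t\tau(a)\le\mu,\qquad \sum_{w\in W}\frac{a}{w^0}\le t\sigma(a)\le\sigma(\mu),
$$
and $|W|=\tau(\mu)$ holds for $K=\ZZ$.

There are at most $(d+2)^\mu$ toric types. For the others, there are at most $d^\mu$ choices for the multiset of the $u_k$, and $6d\mu$ choices for $\gamma$. There are at most $\log_2(6d\mu)$ short blocks, each determined by its degree $w_i$, for which we have at most $6d\mu$ choices. All this contributes only $d^{o(1)}$ to the logarithm of the number of types. It remains to count the multisets of long blocks $B_1,\ldots,B_s$ with $s\ge1$.

For a multiset $B$ of $n\ge2$ pairs $(w,l)\in W\times\ZZ_{>0}$, set
$$
c(B)\ :=\ n-1+\sum_{(w,l)\in B}(l-1)\frac{w^0}{a}\ \ge\ 1.
$$
The Fano condition implies $(s-2)\gamma^0<\sum_{n_i\ge2}\sum_jw_{ij}^0+ma$. Together with~\eqref{eq:dim} and Lemma~\ref{lem:data}~(iii), this gives
\begin{equation}\label{eq:budget}
c(B_1)+\ldots+c(B_s)\ <\ d-1+\frac{2\gamma^0}{a}\ \le\ d+\frac{12d}{s}.
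\end{equation}
For $x>0$, we have $\sum_Be^{-xc(B)}\le e^xZ(x)$, where
$$
Z(x):=\prod_{w\in W}\prod_{l\ge1}\bigl(1-e^{-x(1+(l-1)w^0/a)}\bigr)^{-1}.
$$
By~\eqref{eq:integral}, we have $\log Z(x)\le\sigma(\mu)\psi(x)+|W|\varphi(x)$.

For $s\le\sqrt d$, take $x:=d^{-1/4}$. Then $\log Z(x)\le d^{1/4+o(1)}$. The number of $s$-tuples satisfying~\eqref{eq:budget} is at most
$$
e^{13dx}\bigl(e^xZ(x)\bigr)^s\ \le\ \exp\bigl(d^{3/4+o(1)}\bigr).
$$
The number of all multisets with $s>\sqrt d$ satisfying~\eqref{eq:budget} is at most
$$
e^{y(d+12\sqrt d)}\prod_B\bigl(1-e^{-yc(B)}\bigr)^{-1}
\ \le\ \exp\left(y(d+12\sqrt d)+\frac{e^yZ(y)}{1-e^{-y}}\right).
$$
By assumption, the last fraction is at most $d^{1-\eps+o(1)}$. As $yd\gg d/\log d$, both assertions follow.
\end{proof}

\section{Series of Fano varieties}\label{sec:series}

The following three constructions give $d$-dimensional Fano varieties with class group $\ZZ$ and Picard index $\mu$. In each case, this follows directly from Theorem~\ref{thm:known} and Lemma~\ref{lem:data}~(ii).

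\begin{construction}\label{con:long}
Fix $n\ge2$ and $\gamma\ge1$. Let $\mathcal B$ be a set of multisets, each consisting of $n$ pairs $(w_j,l_j)$ of positive integers with
$$
w_j\mid\mu,\qquad \sum_jw_jl_j=\gamma,\qquad \gcd(l_1,\ldots,l_n)=1,\qquad \min_jw_j=1.
$$
Set $s:=\lfloor(d-2)/(n-1+\gamma/\mu)\rfloor$ and suppose $s\ge3$. As blocks take any $s$ members of $\mathcal B$, repetitions allowed. Set $m:=d-1-s(n-1)$, give $S_1$ the weight $1$, and give $S_2,\ldots,S_m$ the weight $\mu$. Then $(m-1)\mu\ge s\gamma$ holds. This ensures $m\ge2$ and the Fano condition. Consequently,
\begin{equation}\label{eq:lower}
\delta(d,\mu)\ \ge\ |\mathcal B|^s/s!\ \ge\ (|\mathcal B|/d)^s.
\end{equation}
\end{construction}

\begin{construction}\label{con:short}
Let $d\ge3$ and $r\ge2$. Take pairwise coprime $l_1,\ldots,l_r\ge2$ whose product $\gamma$ satisfies $r\gamma\le\mu$, and the short blocks $(\gamma/l_i,l_i)$. Add a long block of $d-1$ variables of weight one, whose exponents $l_{0j}$ have sum $\gamma$ and greatest common divisor one. Finally, add one variable $S_1$ of weight $\mu$.
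\end{construction}

\begin{construction}\label{con:hyp}
For odd $q\ge3$ with $\mu/2<q\le\mu$, take the relation
$$
T_1^{2q-\mu}T_2+T_3^2+T_4^q
$$
with weights $(1,\mu,q,2)$, and add $d-2$ variables $S_k$ of weight one. The resulting weighted hypersurface has $(-K_X)^d=(\mu+d+1-q)^d/\mu$.
\end{construction}

By a \emph{polarized family} we mean a flat projective family over a connected base of finite type, together with a relatively ample line bundle. It is \emph{equivariant} if a $(d-1)$-dimensional torus acts effectively on the fibres and the line bundle is linearized.

For a normal projective variety with class group $\ZZ$, the first two coefficients of any Hilbert polynomial determine $(-K_X)^d$. Hence different varieties from Construction~\ref{con:hyp} never lie in a common polarized family. For the other two series, we have the following.

\begin{proposition}\label{prop:rigid}
Let $X,X'$ both arise from Construction~\ref{con:long} or both from Construction~\ref{con:short}, with the same $d,\mu$. If they are fibres of an equivariant polarized family, then they are of the same type.
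\end{proposition}

\begin{proof}
Consider $v=\sum\alpha_{ij}\bw_{ij}+\sum\beta_k\bu_k\in K_0$ with all $\beta_k\ge0$, and set $E(v):=\sum_i\lfloor\min_j\alpha_{ij}/l_{ij}\rfloor$. The monomials of degree $v$ are the products of one fixed monomial with the monomials of degree $E(v)$ in $f_0,\ldots,f_r$. In $R$, all $f_i$ lie in the span of the algebraically independent elements $f_0,f_1$. Therefore
\begin{equation}\label{eq:hilb}
\dim R_v\ =\ \max(0,E(v)+1).
\end{equation}
On the weight cone $\omega\subseteq K_0\otimes\QQ$, define $\vartheta(v):=\lim\dim R_{kv}/k$, taken over sufficiently divisible $k$. By~\eqref{eq:hilb}, $\vartheta(v)$ is the largest $c$ with $v-c\bg\in\omega$.

By conjugacy of maximal tori, we may assume that the actions on $X,X'$ are those of Theorem~\ref{thm:known}. Replace the line bundle by a high power, and let $b,b'\in\ZZ_{>0}$ be its classes on $X,X'$. The weight multiplicities in the spaces of sections of its powers are constant in the family. Thus we obtain an isomorphism
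$$
\Theta\colon\{v\in K_0;\ b\mid v^0\}\ \to\ \{v\in K_0';\ b'\mid v^0\}
$$
with $\Theta(v)^0/b'=v^0/b$ and $\dim R'_{\Theta(v)}=\dim R_v$, where $v^0$ is the image of $v$ in $\ZZ$. Its rational extension respects $\omega$ and $\vartheta$.

The cone $\{(v,c);\ v\in\omega,\ 0\le c\le\vartheta(v)\}$ is generated by $\omega\times\{0\}$ and $(\bg,1)$. Hence $\Theta(\bg)=\bg'$. The extremal rays of $\omega$ correspond bijectively to the vertex variables. The nonnegative presentations of $\bg$ in terms of these rays with minimal support are $\bg=\sum_jl_{ij}\bw_{ij}$, one for each long block. So, after renumbering,
$$
\Theta(l_{ij}\bw_{ij})\ =\ l'_{ij}\bw'_{ij}\qquad\text{for all long blocks},
$$
and $\Theta$ maps the rays through the $\bu_k$ to those through the $\bu'_k$.

Consider Construction~\ref{con:long}. Because of $u_1=1$, projecting the domain of $\Theta$ along the $\bu_k$ gives the whole lattice $\langle\bw_{ij}\rangle$. So $\Theta$ maps this lattice onto $\langle\bw'_{ij}\rangle$. The exponents of each block have greatest common divisor one. Hence any integer values on the $\bw_{ij}$ of one block extend to a linear form on this lattice, and each $\bw_{ij}$ is primitive. We conclude $l_{ij}=l'_{ij}$ and $w_{ij}/b=w'_{ij}/b'$. Taking minima gives $b=b'$, and the types agree.

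Consider Construction~\ref{con:short}. We have $l_{0j}/\gamma=l'_{0j}/\gamma'$, and coprimality gives $\gamma=\gamma'$ and $l_{0j}=l'_{0j}$. In particular, $\Theta(\bw_{01})=\bw'_{01}$. The vector $\bg/\gamma$ is an integral combination of the short $\bw_i$. Given $c\in\ZZ$, choose $N\ge0$ with $b\mid c+N$, and set $v:=c\bg/\gamma+N\bw_{01}$. By~\eqref{eq:hilb} and $n_0\ge2$, we have $R_v\ne0$ if and only if $c$ lies in the monoid generated by the $\gamma/l_i$. So this monoid is the same for $X$ and $X'$. The $\gamma/l_i$ are its minimal generators, since $l_i$ divides all of them except $\gamma/l_i$. Thus the short blocks agree as well.
\end{proof}

\section{Growth results}

We now prove the two theorems of the introduction.

\begin{theorem}\label{thm:main}
For $d\ge2$, $\mu\ge1$ and $d+\mu\to\infty$, one has
$$
\log\delta(d,\mu)\ \sim\ (d-1)\,\Phi\!\left(\frac{\sigma(\mu)}{\log d}\right).
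$$
\end{theorem}

\begin{corollary}\label{cor:fixedmu}
For fixed $\mu$ and $d\to\infty$, one has
$$
\log\delta(d,\mu)\ \sim\ \frac{\pi^2}{6}\,\sigma(\mu)\,\frac{d}{\log d}.
$$
\end{corollary}

\begin{theorem}\label{thm:fixeddim}
One has $\delta(2,\mu)\asymp\mu$. For fixed $d\ge3$ and $\mu\to\infty$, one has
$$
\delta(d,\mu)\ =\ \mu^{d-1}\exp\left(\bigl(\sqrt{8e^{-C}}+o(1)\bigr)\sqrt{\frac{\log\mu}{\log\log\mu}}\right).
$$
\end{theorem}

The second order term comes from the short blocks. Let $F(N)$ be the number of unordered factorizations of $N$ into pairwise coprime factors $\ge2$, with $F(1)=1$, and set $\mathcal E(x):=\sum_{N\le x}F(N)/N$. The average order of $F$ has been studied before, see~\cite{JL} and the references there. We claim no novelty for the next estimate, but include a proof of the form we need.

\begin{lemma}\label{lem:coprime}
One has $\log\mathcal E(x)\sim\sqrt{8e^{-C}\log x/\log\log x}$ for $x\to\infty$.
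\end{lemma}

\begin{proof}
We use the following case of Kohlbecker's Tauberian theorem~\cite[Thm.~4.12.1]{BGT}: if $b_N\ge0$ and $\log\sum b_NN^{-\eta}\sim c/(\eta\log(1/\eta))$ for $\eta\to0^+$, with $c>0$, then $\log\sum_{N\le x}b_N\sim\sqrt{8c\log x/\log\log x}$.

If $N$ has $\nu$ distinct prime factors, then $F(N)$ is the Bell number $e^{-1}\sum_{k\ge0}k^\nu/k!$. Thus
$$
\sum_N\frac{F(N)}{N^{1+\eta}}=\frac1e\sum_{k\ge0}\frac{\Pi_k}{k!},\qquad
\Pi_k:=\prod_p(1+kx_p),\qquad x_p:=\frac1{p^{1+\eta}-1}.
$$
Set $\ell:=\log(1/\eta)$ and $z:=e^{-C}/(\eta\ell)$. We have $\Pi_k\le\zeta(1+\eta)^k\le(2/\eta)^k$. So the terms with $k\le1/(\eta\ell^3)$ or $k\ge12/\eta$ contribute at most $e^{o(z)}$.

For the other $k$, we have $\log k\sim\ell$ uniformly. The primes $p\le k$ contribute to $\Pi_k$ a factor between $1$ and $\prod_{p\le k}3k/p=e^{o(k)}$. For $p>k$, we have $\log(1+kx_p)=k\log(1+x_p)+O(k^2/p^2)$, and these errors add up to $o(k)$. As $\eta\log k\to0$, Mertens' formula gives
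$$
\prod_{p>k}(1+x_p)\ =\ \zeta(1+\eta)\prod_{p\le k}(1-p^{-1-\eta})\ \sim\ z.
$$
Hence $\Pi_k=((1+o(1))z)^k$ holds in this range, which contains $k=\lfloor z\rfloor$. So the logarithm of the whole sum is asymptotic to $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixeddim}]
Implied constants may depend on $d$. The toric types number at most $\tau(\mu)^{d+1}$ and can be ignored.

\emph{Lower bound for $d\ge3$.}
Set $x:=\mu/\log_2\mu$. Take a coprime factorization of some $N$ with $2\le N\le x/\log^2x$, and append a prime $p\nmid N$ with $x/2<Np\le x$. There are $\gg x/(N\log x)$ such primes, and each resulting factorization arises at most $\log_2x$ times. It has between $2$ and $\log_2\mu$ factors, so it can be used in Construction~\ref{con:short} with $\gamma=Np$.

For the long block, choose $d-2$ exponents $\le\gamma/d$, the first being a prime that does not divide $\gamma$. The last exponent is then determined. This gives $\gg x^{d-2}/\log x$ blocks. Consequently,
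$$
\delta(d,\mu)\ \gg\ \frac{x^{d-1}}{\log^3x}\,\bigl(\mathcal E(x/\log^2x)-1\bigr),
$$
and Lemma~\ref{lem:coprime} gives the claimed lower bound.

\emph{Upper bound for $d\ge3$.}
By Lemma~\ref{lem:coprime}, it suffices to show $\delta(d,\mu)\ll\mu^{d-1}\mathcal E(6d\mu)(\log\mu)^{O(1)}$. The types with $m\ge2$ are negligible by Theorem~\ref{thm:explicit}. So let $m\le1$. Then $s\ge1$ and $\gamma\le6d\bar w$ hold, with $\bar w\mid\mu$. Fix $s$ and the sizes of the long blocks, and write again $x_{ij}=l_{ij}w_{ij}$.

First suppose $m=1$ and $u_1=\bar w$. By the inequality of arithmetic and geometric means, the number of blocks of size $n\ge2$ and degree $\gamma$ is at most
$$
\sum_{x_1+\ldots+x_n=\gamma}\tau(x_1)\cdots\tau(x_n)
\ \le\ \gamma^{n-2}\sum_{k\le\gamma}\tau(k)^n
\ \ll\ \gamma^{n-1}(\log\mu)^{O(1)}.
$$
There are at most $6d\bar w\,\mathcal E(6d\mu)$ choices for $\gamma$ together with the short blocks. By~\eqref{eq:dim}, we get $\ll\bar w^{d-1}\mathcal E(6d\mu)(\log\mu)^{O(1)}$ types. Now use $\sum_{\bar w\mid\mu}\bar w^{d-1}\ll\mu^{d-1}$.

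Otherwise we may assume $\bar w=w_{01}$ with $n_0\ge2$. Then $l_{01}\le6d$ holds. Fix $\bar w$ and $l_{01}$. If $m=1$, then there are $\mu^{1+o(1)}$ choices for $\gamma$ and the short blocks, $O(\mu^{d-3})$ for the remaining $x_{ij}$, and $\mu^{o(1)}$ for the weights. This is negligible.

If $m=0$, then the Fano condition gives $\sum_{n_i=1}(1-1/l_i)<2$, so there are at most three short blocks. The number $\gamma$ and the $x_{ij}$ of the long blocks, with $x_{01}$ omitted, form an integral point with coordinates at most $6d\bar w$. It lies in an affine space of dimension $d-1$ on which no coordinate is constant. Each such point belongs to at most $\tau(\gamma)^3\prod\tau(x_{ij})$ types, and $O(\bar w^{d-2})$ points share a given value of a given coordinate. As before, the inequality of the means gives $\ll\bar w^{d-1}(\log\mu)^{O(1)}$ types, and we sum over $\bar w\mid\mu$.

\emph{Surfaces.}
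Construction~\ref{con:hyp} shows $\delta(2,\mu)\gg\mu$. For the upper bound, \eqref{eq:dim} leaves two cases.

Let $s=0$ and $m=1$. The generation condition of Construction~\ref{con:X} gives $\gamma=l_0\cdots l_r$ and $\gcd(\gamma,u_1)=1$, hence $\mu=\gamma u_1$. Unless the exponents are $2,3,5$, we have $r-1-\sum1/l_i\ge1/42$, and the Fano condition gives $\gamma<42u_1$. So $\gamma\ll\sqrt\mu$, and by~\eqref{eq:G} there are at most $\mu^{1/2+o(1)}$ types.

Let $m=0$, with one long block $\{(w,l),(w',l')\}$, where $w\le w'$. Then $l'\le12$ holds. Let $c$ be the greatest common divisor of the short weights. By the generation condition, $c$ is coprime to $w$ and to $w'$. Also $w,w'$ are coprime, since a common prime divisor would divide all short weights but at most one. Hence $\mu=cww'$. With three short blocks, the Fano condition forces the exponents $2,3,5$ and $\gamma=30c$. This gives $O(\tau(\mu)^2)$ types. With two short exponents $p<q$, we have
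$$
cpq=lw+l'w',\qquad w+w'\le cpq<w+w'+c(p+q).
$$
Fix $c,w,w',l'$ and $p\le\sqrt{12\mu}$. The inequalities confine $q$ to an interval of length at most $2+2w'/(cp(p-1))$. The equation confines it to at most $12$ residue classes modulo $w$, because $\gcd(cp,w)$ divides $l'$. Summing over $p$, the number of types is
$$
\ll\ \sum_{cww'=\mu}\Bigl(\frac{w'}{cw}+\sqrt\mu\Bigr)
\ \le\ \mu\sum_{c,w\ge1}\frac1{c^2w^2}+\tau(\mu)^2\sqrt\mu\ \ll\ \mu.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\lambda:=\sigma(\mu)/\log d$. Passing to subsequences, it suffices to treat three cases.

\emph{Case 1: $d$ is constant.}
Then $\Phi(\lambda)\sim\log\mu$, and Theorem~\ref{thm:fixeddim} applies.

\emph{Case 2: $d\to\infty$ and $\log\mu>\sqrt{\log d}$.}
Again $\Phi(\lambda)\sim\log\mu$, and Theorem~\ref{thm:explicit} gives the upper bound. For the lower bound, take $n:=\lfloor\log d\rfloor$ and a prime $\gamma\in[\mu/2,\mu]$. Let $\mathcal B$ consist of all partitions of $\gamma$ into $n$ exponents, all weights being one. The exponents have no common divisor, because $\gamma$ is prime. We have
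$$
|\mathcal B|\ \ge\ \frac1{n!}\binom{\gamma-1}{n-1}\ \ge\ \Bigl(\frac{\gamma}{n^2}\Bigr)^{n-1}.
$$
As $\log n\le2\log\log\mu$ and $\log d\le n+1$, this gives $\log(|\mathcal B|/d)\ge(1-o(1))\,n\log\mu$. In Construction~\ref{con:long}, we have $s\sim d/n$. So~\eqref{eq:lower} yields $\log\delta(d,\mu)\ge(1-o(1))\,d\log\mu$.

\emph{Case 3: the sequence is slow.}
We may assume that $\mu$ is constant or tends to infinity. Fix $c>0$ and set $y:=c\,\Phi(\lambda)$. From $\Phi(\lambda)\asymp\log(1+\lambda)$, we get
$$
1/\log d\ \ll\ y\ \ll\ \log2\mu\ \ll\ \sqrt{\log d}.
$$
The ratio $\varphi(y)/\psi(y)$ is $O(1+y)$, and it tends to zero for $y\to0$. For constant $\mu$ we have $y\to0$, and otherwise $\tau(\mu)\log\mu/\sigma(\mu)\to0$. In both cases,
\begin{equation}\label{eq:error}
\tau(\mu)\varphi(y)\ =\ o\bigl(\sigma(\mu)\psi(y)\bigr).
\end{equation}
By definition, $\sigma(\mu)\psi(\Phi(\lambda))=\log d$, and $x\psi(x)$ is decreasing. Thus $\sigma(\mu)\psi(y)$ is at most $c^{-1}\log d$ for $c>1$, and at least $c^{-1}\log d$ for $c<1$. For every $c>1$, Proposition~\ref{prop:upper}~(i) now gives $\log\delta(d,\mu)\le(c+o(1))\,d\,\Phi(\lambda)$. This is the upper bound.

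For the lower bound, let $c<1$. Let $P(n,\gamma)$ be the number of multisets of $n$ pairs $(w,l)$ with $w\mid\mu$, $l\ge1$ and $\sum wl=\gamma$. Consider
$$
Z\ :=\ \sum_{n,\gamma}P(n,\gamma)\,e^{-y(n+\gamma/\mu)}
\ =\ \prod_{w\mid\mu}\prod_{l\ge1}\bigl(1-e^{-y(1+lw/\mu)}\bigr)^{-1}.
$$
By~\eqref{eq:integral} and~\eqref{eq:error}, we have
$$
\log Z\ \ge\ \sigma(\mu)\psi(y)-\tau(\mu)\varphi(y)\ \ge\ (c^{-1}-o(1))\log d.
$$
Give each multiset the probability $e^{-y\kappa}/Z$, where $\kappa:=n+\gamma/\mu$. Then the multiplicities of the pairs $(w,l)$ are independent and geometrically distributed. Using $e^x-1\ge xe^{x/2}$, we bound the expectation $\bar\kappa$ of $\kappa$:
$$
\bar\kappa\ =\ \sum_{w,l}\frac{1+lw/\mu}{e^{y(1+lw/\mu)}-1}
\ \le\ \frac1y\sum_{w,l}e^{-ylw/(2\mu)}
\ \le\ \frac{2\sigma(\mu)}{y^2}\ \le\ d^{o(1)}.
$$
By Markov's inequality, $\kappa\le2\bar\kappa$ holds with probability at least $1/2$. Only $d^{o(1)}$ pairs $(n,\gamma)$ satisfy this inequality. So for large $d$, one of them satisfies
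$$
P(n,\gamma)\,e^{-y\kappa}\ \ge\ Z\,d^{-o(1)}\ \ge\ d.
$$
For this pair, $d\le P(n,\gamma)\le(\gamma\mu)^n$ and $\gamma\mu\le d^{o(1)}$ hold. Hence $n$ and $\kappa$ tend to infinity, while $\kappa\le d^{o(1)}$.

Add the pair $(1,1)$ to each of these $P(n,\gamma)$ multisets. The resulting set $\mathcal B$ meets the conditions of Construction~\ref{con:long}, with $s=\lfloor(d-2)/(\kappa+1/\mu)\rfloor\sim d/\kappa$. By~\eqref{eq:lower},
$$
\log\delta(d,\mu)\ \ge\ sy\kappa\ =\ (c+o(1))\,d\,\Phi(\lambda).
$$
Since $c<1$ was arbitrary, the proof is complete.
\end{proof}

\section{Torsion and non-equivariant deformations}

First we allow torsion in the divisor class group, as in~\cite{He}.

\begin{theorem}\label{thm:torsion}
The numbers $\Delta(d,\mu)$, where $d\ge2$, satisfy the following.
\begin{enumerate}
\item For $d+\mu\to\infty$, one has $\log\Delta(d,\mu)\asymp d\log(1+\sigma(\mu)/\log d)$.
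\item For fixed $\mu$, one has $\log\Delta(d,\mu)\sim\frac{\pi^2}{6}\sigma(\mu)\,d/\log d$.
\item For fixed $d$, one has
$$
\liminf_{\mu\to\infty}\frac{\log\Delta(d,\mu)}{\log\mu}=d-1,\qquad
\limsup_{\mu\to\infty}\frac{\log\Delta(d,\mu)}{\log\mu}=d.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds in~(i), (ii) and for the lower limit follow from $\Delta\ge\delta$. In Cases~1 and~2 of the preceding proof, Theorem~\ref{thm:explicit} gives the upper bound in~(i). In Case~3, take $y:=8\Phi(\lambda)$. Monotonicity of $\varphi$ gives $\varphi(y)\le\psi(y/2)$, and hence
$$
\sigma(\mu)(\psi(y)+\varphi(y))\ \le\ 2\sigma(\mu)\psi(4\Phi(\lambda))\ \le\ \tfrac12\log d.
$$
So Proposition~\ref{prop:upper}~(ii) applies. For fixed $\mu$, it applies to $y:=c\,\Phi(\lambda)$ for every $c>1$, since then $\varphi(y)=o(\psi(y))$. This proves~(i) and~(ii).

Let $\mu>6d$ be prime, and suppose $t>1$. Then $a=1$, and all vertex variables have degree $h$. For toric $X$, this means $K=\ZZ h$, which is absurd. Otherwise $\gamma\in\ZZ h$ holds; for $s=0$, use Lemma~\ref{lem:data}~(ii). So the group $K/\ZZ h$ of order $\mu$ is generated by the short $w_i$, whose orders are at most $l_i\le\gamma^0\le6d$. This is again absurd. Hence $\Delta(d,\mu)=\delta(d,\mu)$, and the lower limit is $d-1$.

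The upper limit is at most $d$ by Theorem~\ref{thm:explicit}. For the converse, we construct varieties with only short blocks. Take $r\ge2$, an integer $N\ge r$, and vectors $v_0,\ldots,v_r\in\QQ^{d-1}$ with sum $(N,\ldots,N)$, where $v_i$ has order $l_i\ge2$ modulo $\ZZ^{d-1}$. Set $m:=d-1$ and
$$
K:=\langle w_0,\ldots,w_r;\ l_0w_0=\ldots=l_rw_r\rangle,\qquad
u_k:=\sum_i(l_iv_{ik})\,w_i.
$$
The kernel of $K_0=K\oplus\ZZ^m\to K$ is free, and $u_k^0=N\gamma^0$ holds. The $u_k$ generate $K/\langle w_j;\ j\ne i\rangle=\ZZ/l_i\ZZ$ for every $i$. So Construction~\ref{con:X} applies and gives a Fano variety.

Set $\Lambda:=\lcm(l_0,\ldots,l_r)$. All $u_k$ have the same weight. So an element of $K_1$ has the form $bu_1=\ldots=bu_m$, and it lies in $\ZZ\gamma$ only if $\Lambda\mid b$. Moreover, $\Lambda u_k=\Lambda N\gamma$ holds for all $k$. Hence $\Pic(X)=\ZZ\Lambda N\gamma$, and
$$
\mu\ =\ N\Lambda\,l_0\cdots l_r.
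$$
From the classes of the $u_k$ in $K/\ZZ\gamma=\prod\ZZ/l_i\ZZ$, we recover the multiset of the $v_i$ modulo $\ZZ^{d-1}$, up to a permutation of the coordinates.

Now fix $j\ge2$, let $z$ be a large integer and set $N:=z^2$. Consider the elements of $(\QQ/\ZZ)^{d-1}$ whose order is a product of $j$ distinct primes from $(z/2,z]$. There are $z^{j-o(1)}$ such orders, and at least $(z/3)^{j(d-1)}$ elements of each order. Choose a multiset of $N$ such elements. If their sum is nonzero, append its negative. Then lift to vectors with sum $(N,\ldots,N)$.

Each type arises from at most $(N+1)(d-1)!$ multisets. So we obtain at least $z^{(jd-2-o(1))N}$ types. Since $\Lambda\le4^z$, their Picard indices satisfy $2^N\le\mu\le z^{(j+o(1))N}$. The number $\mu/N$ is a product of primes $\le z$ with exponents at most $N+2$. So it takes at most $(N+3)^z=z^{o(N)}$ values. For one of them, we get $\Delta(d,\mu)\ge\mu^{d-2/j-o(1)}$. As $j$ is arbitrary, the upper limit is $d$.
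\end{proof}

Finally, we return to $\Cl(X)\cong\ZZ$ and forget the torus action. On the varieties counted by $\delta(d,\mu)$, consider the equivalence relation generated by being fibres of a common polarized family. Let $\delta^\circ(d,\mu)$ be the number of its classes.

\begin{theorem}\label{thm:flat}
For fixed $d\ge2$, one has $\mu\ll\delta^\circ(d,\mu)\le\mu^{1+o(1)}$. For fixed $\mu$, one has $d^{\tau(\mu)}\ll\delta^\circ(d,\mu)\le d^{\tau(\mu)+o(1)}$.
\end{theorem}

\begin{proof}
Fix $r$, $\gamma$ and the multiset of all weights. The regular sequences of $r-1$ forms of degree $\gamma$ form an open subset of an affine space. The quotient rings have constant Hilbert function, so their homogeneous spectra form a polarized family. Hence it suffices to count these data.

For given $s$, there are at most $G(6d\mu/\max(s,1))$ choices for $\gamma$ and the short blocks. The number of multisets of weights of the vertex variables is at most $\min(\tau(\mu)^{2d},(2d)^{\tau(\mu)-1})$, and the same bound holds for the toric types. Summing over $s$ with~\eqref{eq:G} gives
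$$
\delta^\circ(d,\mu)\ \ll_\eps\ (d\mu)^{1+\eps}\min\bigl(\tau(\mu)^{2d},(2d)^{\tau(\mu)-1}\bigr).
$$
This proves both upper bounds. For fixed $d$, Construction~\ref{con:hyp} provides $\gg\mu$ values of the invariant $(-K_X)^d$.

Now fix $\mu$ and let $d$ be large. For $\mu<\gamma\le d$, take the relation
$$
T_1T_2^{\gamma-1}+T_3T_4^{\gamma-1}+T_5T_6^{\gamma-1}
$$
in variables of weight one, and add $d-4$ variables $S_k$. For each divisor $w>1$ of $\mu$, give $m_w$ of them the weight $w$, where $1\le m_w\le d/(2\tau(\mu))$. Give the others the weight one, and let $m_1$ be the total number of variables of weight one. We obtain $\gg d^{\tau(\mu)}$ Fano varieties of Picard index $\mu$, and we claim that they are pairwise inequivalent.

The Hilbert series $H(z)=(1-z^\gamma)/\prod_{w\mid\mu}(1-z^w)^{m_w}$ has a pole of order $d+1$ at $1$. Its other poles have order at most $d/2$. Write $x^{d+1}H(e^{-x})=\sum_jc_jx^j$, and let $Q$ be the polynomial with $Q(k)=\dim R_k$ for all large multiples $k$ of $\mu$. By partial fractions, the coefficient of $k^{d-j}$ in $Q$ is $c_j/(d-j)!$ for $j\le d/2$. Furthermore,
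$$
\log\sum_{j\ge0}\frac{c_j}{c_0}x^j\ =\ \sum_{j\ge1}\beta_jp_jx^j,\qquad
p_j:=\sum_{w\mid\mu}m_ww^j-\gamma^j.
$$
Here the $\beta_j$ are the Taylor coefficients of $\log(x/(1-e^{-x}))$. For even $j$, they are nonzero multiples of Bernoulli numbers and hence do not vanish.

If two of the varieties are equivalent, then $Q(bk)=Q'(b'k)$ holds identically for some $b,b'\in\ZZ_{>0}$. This implies $p_j/b^j=p'_j/b'^j$ for all even $2\le j\le d/2$. The number $p_j/b^j$ is the $j$-th moment of the signed measure with mass $m_w$ at $w/b$ and mass $-1$ at $\gamma/b$. Together, the two measures have at most $2\tau(\mu)+2$ support points, all positive. For $d\ge8\tau(\mu)+8$, Vandermonde's determinant shows that the measures coincide. Comparing the smallest support points gives $b=b'$, and then $\gamma=\gamma'$ and $m_w=m'_w$ follow.
\end{proof}

\end{document}
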